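# A short proof of Okay's theorem on extraspecial 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an extraspecial 2-group of order at least 32. Okay proved that the colimit of the abelian subgroups of $G$ is $G\times\mathbb Z/2$, and deduced that the classifying space for commutativity $B(2,G)$ is not a $K(\pi,1)$. We derive the first statement from a single product identity, and the second from the nilpotence of one cohomology class.

## 1. Introduction

For a finite group $G$, let $B(2,G)\subset BG$ be the realization of the simplicial set of pairwise commuting tuples. It is the union of the subcomplexes $BA$, where $A$ runs over the abelian subgroups. Adem, Cohen and Torres-Giese [1] introduced this space and asked whether it is always a $K(\pi,1)$. The main theorem of Okay's paper [7] answers their question.

**Theorem 1 (Okay).** *Let $G$ be an extraspecial 2-group of order $2^{2n+1}$, of either type, with $n\ge2$. Then*
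$$\pi_1B(2,G)\;\cong\;\operatorname*{colim}_{A\le G\text{ abelian}}A\;\cong\;G\times\mathbb Z/2,$$
*and $B(2,G)$ is not a $K(\pi,1)$.*

### Previous proofs

The proof in [7] uses Brown's theorem on coset posets to reduce to subgroups of rank at most two. It then finds generators in the symplectic polar space, computes the case $n=2$, inducts on $n$, and solves an extension problem.

The simplest earlier proof I know is Okay's second one [8, §3]. It is algebraic and applies to all groups generated by a nontrivial "symplectic sequence" of length at least four. It proceeds through five lemmas. These compute commutators in the colimit and so obtain centrality of certain elements, identify those elements with one another, compute their powers, treat each two-generator factor, and assemble the factors using a normal form.

Both papers deduce non-asphericity from a finite-dimensional model of a covering space. Later, Okay [9] used the fundamental group computation to determine the universal cover for every $n$. Antolín-Camarena and Villarreal [2] gave another finite model and corroborated non-asphericity for $n=2$ by computer.

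### What is new

The contribution is the proof in Section 2. We write $G$ as a central product of just two nonabelian subgroups and apply the product identity (1) to *arbitrary* pairs from the two factors. The variables separate, and this determines all multiplication in the colimit at once. The proof needs no commutator computation in the colimit, no centrality lemma, no symplectic basis, and no induction on $n$. Non-asphericity then follows from a cup product, without a covering space or a finite model.

Several ingredients have precedents. The presentation of the colimit and the elements $\delta(a,b)$ below appear in [8], and our map $\Phi$ is a variant of Okay's map $g\mapsto(g,g^{-1})$. An expansion like (1) occurs in the last of his five lemmas. The point here is that, used first, it makes the other four unnecessary. The fact that two anticommuting pairs multiply to a commuting pair is also used in [8], and is the mechanism of the Mermin–Peres square [6].

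Section 2 is the entire proof of Theorem 1, and the remaining sections are supplements. Section 3 shows that the same argument gives the more general colimit computation of [8], so the saving does not come from restricting to the prime 2. Section 4 proves the other general theorems of [7] and its count of 151 spheres. No result of [7, 8, 9] is used.

## 2. Proof of Theorem 1

Put $B=B(2,G)$. This space has one vertex, an edge for each element of $G$, and a triangle for each commuting pair. Hence its fundamental group is
$$N=\big\langle\,[a],\ a\in G\ \big|\ [a][b]=[ab]\text{ whenever }ab=ba\,\big\rangle .$$
This is also the colimit of the abelian subgroups: a compatible family of homomorphisms on them is the same as a function on $G$ that is multiplicative on commuting pairs. Note that $[1]=1$ and $[a]^{-1}=[a^{-1}]$. Define $\delta(a,b)\in N$ by
$$[a][b]=\delta(a,b)\,[ab].$$
Thus $\delta(a,b)=1$ when $a$ and $b$ commute.

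The centre $Z=\{1,z\}$ of $G$ contains all squares and all commutators. Moreover, $G$ is a central product of $n$ nonabelian groups of order 8 [4, Ch. 5, Theorem 5.2]. Since $n\ge2$, we can therefore write $G=HK$, where $H$ and $K$ are nonabelian subgroups that commute elementwise.

**Step 1: $|N|\le 2|G|$.** Let $g,h\in H$ and $x,y\in K$. The symbols of elements of $H$ commute with those of elements of $K$, and $gx\cdot hy=gh\cdot xy$. Hence
$$\delta(gx,hy)=[g][x]\,[h][y]\,\big([gh][xy]\big)^{-1}=\delta(g,h)\,\delta(x,y).\tag{1}$$

Suppose that $gh\ne hg$ and $xy\ne yx$. Then $gx$ and $hy$ commute, because their commutator is $z\cdot z=1$. So (1) gives
$$\delta(g,h)=\delta(x,y)^{-1}.$$
The two noncommuting pairs were chosen independently. Both sides therefore equal one fixed element $t\in N$. Since $(gh,h^{-1})$ is also a noncommuting pair in $H$,
$$[g]=[g][h][h^{-1}]=t\,[gh][h^{-1}]=t^2[g],$$
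so $t^2=1$.

By (1), every value of $\delta$ now lies in $\{1,t\}$. Multiplying out a word from left to right shows that every element of $N$ is $[a]$ or $t[a]$ for some $a\in G$. Thus $|N|\le2|G|$.

**Step 2: $N\cong G\times Z$.** We have $(ab)^2=a^2b^2$ if and only if $ab=ba$. The "if" direction gives a homomorphism
$$\Phi\colon N\to G\times Z,\qquad [a]\mapsto(a,a^2).$$
The "only if" direction gives $\Phi(t)=(1,z)$. So $\Phi$ is surjective, and by Step 1 it is an isomorphism.

**Step 3: $B$ is not a $K(\pi,1)$.** Let $\alpha\in H^1(B;\mathbb F_2)=\operatorname{Hom}(N,Z)$ be the second coordinate of $\Phi$. If $B$ were aspherical, it would be homotopy equivalent to $BG\times\mathbb{RP}^\infty$, with $\alpha$ restricting to the generator of $H^1(\mathbb{RP}^\infty;\mathbb F_2)$. Every power of $\alpha$ would then be nonzero. We show that $\alpha$ is nilpotent.

Let $A_1,\dots,A_m$ be the maximal abelian subgroups of $G$. Each contains $Z$ and has exponent dividing 4. The nontrivial character of $Z$ therefore extends to a character $\chi\colon A_j\to\{\pm1,\pm i\}$. The identity $\chi(a)^2=\chi(a^2)$ says that $\alpha|_{BA_j}$ lifts to $\mathbb Z/4$ coefficients. The square of a mod 2 class of degree one is its Bockstein, so $\alpha^2$ vanishes on $BA_j$.

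Thus $\alpha^2$ comes from $H^2(B,BA_j;\mathbb F_2)$ for each $j$. Taking the relative cup product, $\alpha^{2m}$ comes from
$$H^{2m}(B,\,BA_1\cup\dots\cup BA_m;\,\mathbb F_2)=H^{2m}(B,B;\mathbb F_2)=0.$$
This proves Theorem 1. $\qquad\blacksquare$

## 3. The same argument for other central products

The definitions of $N$ and $\delta$ make sense for any group. Write $[a,b]=a^{-1}b^{-1}ab$, and let $G'$ be the commutator subgroup.

**Proposition 2.** *Let $G=HK$, where the subgroups $H$ and $K$ commute elementwise. Suppose that $G'$ is generated by an element $c=[g_0,h_0]=[x_0,y_0]$, with $g_0,h_0\in H$ and $x_0,y_0\in K$. Then $[a]\mapsto(a,a^{-1})$ defines an isomorphism*
$$N\cong\{(a,b)\in G\times G: ab\in G'\}.$$

This contains the isomorphism of [8, Theorem 1.1]: let $H$ be generated by one pair of the symplectic sequence and $K$ by the others. In particular, it covers all extraspecial $p$-groups of order at least $p^5$.

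*Proof.* The element $c$ lies in $H\cap K$, so it is central and commutators are bimultiplicative. Identity (1) holds as before. It gives $\delta(g,h)=\delta(x,y)^{-1}$ whenever $[g,h]=c^i$ and $[x,y]=c^{-i}$. Such pairs exist for every $i\in\mathbb Z$, so both sides equal $t_i:=\delta(g_0,h_0^i)$.

Multiplying out $[g_0][h_0^i][h_0^j]$ in two ways gives $t_it_j=t_{i+j}$. By (1), every value of $\delta$ is some $t_i$, and so every element of $N$ has the form $t_i[a]$.

The stated map respects the relations of $N$ and sends $t_i[a]$ to $(a,c^ia^{-1})$. Its image is therefore as claimed. If $(a,c^ia^{-1})=(1,1)$, then $a=1$ and $g_0$ commutes with $h_0^i$. In that case $t_i[a]=1$. $\qquad\blacksquare$

## 4. Further results of [7]

### 4.1 The groups of order 32

**Proposition 3.** *If $n=2$ in Theorem 1, the universal cover of $B(2,G)$ is homotopy equivalent to $\bigvee^{151}S^2$. In particular, $\pi_iB(2,G)\cong\pi_i(\bigvee^{151}S^2)$ for $i>1$.*

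We use a quotient of the simplicial complex introduced in [2]. We also use the nerve theorem: a CW complex covered by subcomplexes, all of whose nonempty finite intersections are contractible, is homotopy equivalent to the nerve of the cover.

*Proof.* For a subset $C\subset G$, let $E_C$ be the realization of the simplicial set of all tuples in $C$. It is contractible when $C$ is nonempty. Let $E=\bigcup E_C$, where $C$ runs over the left cosets of maximal abelian subgroups. The space $E$ is connected, and $G$ acts freely on it by left translation. The map
$$(g_0,\dots,g_k)\mapsto(g_0^{-1}g_1,\dots,g_{k-1}^{-1}g_k)$$
identifies $E/G$ with $B(2,G)$. By Theorem 1, $\pi_1E$ has order 2.

Let $L$ be the simplicial complex with vertex set $V=G/Z$ whose maximal faces are the sets $C/Z$. The cover of $L$ by these faces has the same nerve as the cover of $E$ by the $E_C$. Hence $E\simeq L$.

The commutator is a nondegenerate alternating form on $V=\mathbb F_2^4$. The maximal abelian subgroups correspond to its totally isotropic planes. Counting ordered bases, there are $15\cdot6/6=15$ such planes. So $L$ has 16 vertices, all 120 possible edges, and $15\cdot4=60$ tetrahedra. Three distinct points span a unique affine plane, so each triangle lies in exactly one tetrahedron. There are thus 240 triangles, and $L$ collapses to a 2-complex of Euler characteristic
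$$16-120+240-60=76.$$

The universal cover of this 2-complex has Euler characteristic 152, so its $H_2$ is free of rank 151. By the Hurewicz and Whitehead theorems, it is homotopy equivalent to $\bigvee^{151}S^2$. $\qquad\blacksquare$

### 4.2 The stable splitting and rational K-theory

Now let $G$ be any finite group and let $q\ge2$. Let $\mathcal N$ be the set of subgroups $A$ with $\Gamma^qA=1$, where $\Gamma^\bullet$ is the lower central series. Then $B(q,G)=\bigcup_{A\in\mathcal N}BA$, and $B(q,G)_p$ is the corresponding union over the $p$-groups in $\mathcal N$.

**Proposition 4.**

1. *The inclusions induce a homotopy equivalence $\bigvee_{p\mid|G|}\Sigma B(q,G)_p\to\Sigma B(q,G)$.*
2. *We have $\mathbb Q\otimes K^1(B(2,G))=0$ and $\mathbb Q\otimes K^0(B(2,G))\cong\mathbb Q\oplus\bigoplus_{p\mid|G|}\mathbb Q_p^{\,n_p}$, where $n_p$ is the number of nonidentity elements of $p$-power order.*

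*Proof.* Both parts use Mayer–Vietoris induction on $m$ for spaces $X=BA_1\cup\dots\cup BA_m$. For $m>1$, put $Y=\bigcup_{j<m}BA_j$ and $Y'=BA_m$. Then $Y$, $Y'$ and $Y\cap Y'=\bigcup_{j<m}B(A_j\cap A_m)$ are unions of fewer than $m$ terms.

*Part 1.* The spaces $B(q,G)_p$ meet pairwise in the base point, so their union $W$ is their wedge. Each $A\in\mathcal N$ is the product of its Sylow subgroups $A_p$, and $BA\cap W=\bigvee_pBA_p$. The reduced integral homology of $BA_p$ is $p$-primary torsion, so the Künneth theorem gives $H_*(BA,BA\cap W)=0$.

By induction, $H_*(X,X\cap W)=0$ for every union $X$ as above with all $A_j\in\mathcal N$. Hence $W\to B(q,G)$ is a homology isomorphism. Its suspension is a homology isomorphism of simply connected CW complexes, and so a homotopy equivalence.

*Part 2.* Fix $p$ and put $h^*=\mathbb Q\otimes\widetilde K^*$. For a finite $p$-group $P$, Atiyah's completion theorem ([3]; see also [5]) gives $K^1(BP)=0$ and a natural isomorphism $\widetilde K^0(BP)\cong\mathbb Z_p\otimes I(P)$. Here $I(P)$ is the augmentation ideal of the representation ring $R(P)$.

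Choose a generator of each cyclic $p$-subgroup $C\le G$, and let $\zeta_d=e^{2\pi i/d}$. For an abelian $p$-subgroup $P$, evaluating characters at these generators gives
$$\mathbb Q\otimes R(P)\cong\prod_{C\le P\text{ cyclic}}\mathbb Q(\zeta_{|C|}).\tag{2}$$
This is the decomposition into fields of the rational group algebra of the dual group of $P$. The factor $C=1$ is the augmentation.

For a union $X$ of classifying spaces of abelian $p$-subgroups, restriction to the spaces $BC$ followed by evaluation defines a natural map
$$e_X\colon h^0(X)\to F(X):=\prod_{C\neq1,\ BC\subset X}\mathbb Q_p\otimes_{\mathbb Q}\mathbb Q(\zeta_{|C|}).$$
We claim that $e_X$ is an isomorphism and that $h^1(X)=0$. For $X=BP$ this follows from (2) and Atiyah's theorem. In the inductive step, Mayer–Vietoris gives an exact sequence
$$0\to h^0(X)\to F(Y)\oplus F(Y')\to F(Y\cap Y')\to h^1(X)\to0.$$
Since $C$ is cyclic, $BC$ lies in $X$ exactly when it lies in $Y$ or in $Y'$. The middle map is therefore surjective with kernel $F(X)$, which proves the claim.

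Finally, $F(B(2,G)_p)$ has dimension $\sum_{C\ne1}\varphi(|C|)=n_p$ over $\mathbb Q_p$, where $\varphi$ is Euler's function. Part 1 completes the proof. $\qquad\blacksquare$
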